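\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{A short proof that the uncountable cardinals below $\Theta$ are J\'onsson in $L(\mathbb{R})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\AD}{\mathsf{AD}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\lr}{L(\mathbb{R})}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
Jackson, Ketchersid, Schlutzenberg and Woodin proved from $\ZF+\AD+V=\lr$ that
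every uncountable cardinal below $\Theta$ is J\'onsson, and is Rowbottom when
its cofinality is $\om$. We give a short proof of their theorem, including its
stronger partition properties. Their analysis of generators is replaced by one
observation about partial orders in direct limits of mice.
\end{abstract}
\maketitle

\section{Introduction}

Under $\AD+V=\lr$, every uncountable cardinal $\kappa<\Theta$ is J\'onsson and
has a form of the Rowbottom property determined by its cofinality. This is the
main theorem of Jackson, Ketchersid, Schlutzenberg and Woodin \cite{jksw}. We
will give a shorter proof of the whole theorem, and of its version for many
colourings at once.

The first cases, up to $\aleph_\om$, are due to Kleinberg \cite{kleinberg}.
Jackson, building on work with L\"owe, treated the cardinals below
$\aleph_{\om_1}$ (see \cite[\S1]{jksw}). Steel showed that the regular
uncountable cardinals below $\Theta$ are measurable \cite[8.27]{outline}. The
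general result was announced by Woodin, and proved independently by the other
three authors of \cite{jksw}. More recently, Blue and Sargsyan \cite{bs} have
used full normalization of iteration trees to obtain a related property, that
$\om_1$ is $\Theta$-Berkeley.

The proof in \cite{jksw} starts by quoting the Steel--Woodin representation of
$\HOD_x$ as a direct limit of countable mice. It then takes two steps: $\kappa$
is measurable or a limit of measurables in this model, and in $\ZFC$ such
cardinals have the required properties, provided their cofinality is $\om$ or
measurable. We keep this plan and the quoted theorem, and we replace the proofs
of both steps.

In \cite{jksw} the first step comes from counting the measurables below
$\kappa$, by an induction that follows generators and the hull property through
a fine iteration tree. We use instead the idea behind Steel's theorem, that
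iteration maps are continuous at regular cardinals which are not measurable
(see \cite[8.25]{outline}). Our observation is that this argument works for
partial orders as well as for ordinals, and that for the order
$([\kappa]^{\leq\theta},\sub)$ it settles the singular case at once. We do not
recover the count of measurables \cite[2.7]{jksw}, which the partition
theorems do not need. The authors of \cite{jksw} mention that they first had a
direct argument for this step. They do not give it, so we cannot say how much
it shares with ours.

The second step extends a theorem of Prikry (\cite{prikry}; see
\cite[8.7]{kanamori}). It is proved in \cite{jksw} with product measures and a
division into five cases. We read all the properties off one construction of an
elementary substructure, by the standard method of end extension at a
measurable cardinal (see \cite[Chapter 1]{larson}).

Our background theory is $\ZF$, and our partition notation follows \cite{jksw}.
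Thus $[\kappa]^{<\om}_{<\delta}\to[\kappa]^{<\om}_\gamma$ means that whenever
$\lambda<\delta$ and $F\colon[\kappa]^{<\om}\to\lambda$, some $A\sub\kappa$ of
cardinality $\kappa$ satisfies $|F``[A]^{<\om}|\leq\gamma$. An uncountable
cardinal $\kappa$ is \emph{Rowbottom} if
$[\kappa]^{<\om}_{<\kappa}\to[\kappa]^{<\om}_\om$. It is \emph{J\'onsson} if
each $F\colon[\kappa]^{<\om}\to\kappa$ omits a value on $[A]^{<\om}$ for some
$A\sub\kappa$ of cardinality $\kappa$. A \emph{club} in $\lambda$ is a closed
unbounded subset of $\lambda$, also when $\cof(\lambda)=\om$. We write $\ZF^-$
for $\ZF$ without the power set axiom.

\section{Main Results}

The two theorems to be proved are \cite[2.1, 2.2]{jksw}.

\begin{thm}[Jackson, Ketchersid, Schlutzenberg, Woodin]\label{main}
Under $\AD+V=\lr$, the following hold for every uncountable cardinal
$\kappa<\Theta$.
\begin{enumerate}
\item[(a)] $\kappa$ is Rowbottom if it has cofinality $\om$.
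\item[(b)] $[\kappa]^{<\om}_{<\kappa}\to[\kappa]^{<\om}_{\cof(\kappa)}$ and
$[\kappa]^{<\om}_{<\cof(\kappa)}\to[\kappa]^{<\om}_{\om}$.
\item[(c)] $\kappa$ is J\'onsson.
\item[(d)] For every uncountable cardinal $\lambda\leq\kappa$ and every
$F\colon[\kappa]^{<\om}\to\lambda$, there are $A\sub\kappa$ and a club
$D\sub\lambda$ with
\[ |A|=\kappa,\qquad |D|=\lambda,\qquad D\cap F``[A]^{<\om}=\emptyset. \]
\end{enumerate}
\end{thm}

\begin{thm}[Jackson, Ketchersid, Schlutzenberg, Woodin]\label{simul}
With the same hypotheses, suppose that $\gamma_1,\lambda_1<\kappa$ and
$\gamma_2,\lambda_2<\cof(\kappa)$, and that colourings
$F^i_\alpha\colon[\kappa]^{<\om}\to\lambda_i$ are given for $i=1,2$ and
$\alpha<\gamma_i$. Then for some $A\sub\kappa$ of cardinality $\kappa$, each
$F^1_\alpha$ takes at most $\cof(\kappa)$ values on $[A]^{<\om}$, and each
$F^2_\alpha$ takes countably many.
\end{thm}

The next definition isolates all that we use about direct limits of mice.

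\begin{dfn}\label{limit}
An elementary embedding $e\colon Q\to R$ between transitive models of $\ZFC$ is
a \emph{step} if it has a critical point $\rho$ which is measurable in $Q$, and
every element of $R$ belongs to $e(a)$ for some $a\in Q$ with $|a|^Q\leq\rho$.

An \emph{iteration map} is the map $i_{0\tau}$ of a commuting system
$\langle Q_\alpha,i_{\alpha\beta}:\alpha\leq\beta\leq\tau\rangle$ of such
models and elementary embeddings, in which each $i_{\alpha,\alpha+1}$ is a step
and direct limits are taken at limit stages.

An \emph{iteration limit} is a transitive set which is the direct limit of a
directed system of countable transitive models of $\ZFC$ and iteration maps. In
particular, it is a model of $\ZFC$.
\end{dfn}

Call a partial order \emph{measurably directed} if every subset whose
cardinality is a measurable cardinal has an upper bound. The following lemma
and its corollary are theorems of $\ZF$.

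\begin{lem}\label{cofinal}
Let $N$ be an iteration limit, and suppose that $N\models$ ``$P$ is a
measurably directed partial order''. Then in $V$, $P$ has a countable cofinal
subset.
\end{lem}

\begin{cor}\label{measurables}
Let $N$ be an iteration limit, and let $\kappa\in N$ be an uncountable cardinal
of $V$.
\begin{enumerate}
\item[(a)] If $\kappa$ is regular in $V$, then it is measurable in $N$.
\item[(b)] In $N$, $\kappa$ is measurable or a limit of measurables.
\end{enumerate}
\end{cor}

For $\HOD_x$, part (a) is due to Steel and part (b) is \cite[2.8]{jksw}. We
prove the lemma and the corollary in Section \ref{sec:maps}, where we also
state the Steel--Woodin theorem that supplies iteration limits. Section
\ref{sec:proofs} gives the $\ZFC$ argument and then applies it inside such a
limit.

\section{Analysis of iteration maps}\label{sec:maps}

\begin{lem}\label{continuity}
If $i\colon Q\to R$ is an iteration map and $P$ is measurably directed in $Q$,
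then $i``P$ is cofinal in $i(P)$.
\end{lem}

\begin{proof}
Suppose first that $i$ is a step with critical point $\rho$. Given $p\in i(P)$,
take $a\in Q$ with $p\in i(a)$ and $|a|^Q\leq\rho$. Intersecting with $P$, we
may assume $a\sub P$. If $|a|^Q<\rho$, then $i(a)=i``a$, so $p\in i``P$. If
$|a|^Q=\rho$, then $a$ has an upper bound $q\in P$, so $p\leq i(q)$.

For a system as in \ref{limit}, put $P_\beta=i_{0\beta}(P)$, which is
measurably directed in $Q_\beta$. We show by induction that $i_{0\beta}``P$ is
cofinal in $P_\beta$. Let $\beta>0$ and $p\in P_\beta$. There are
$\alpha<\beta$ and $p'\in P_\alpha$ with $p\leq i_{\alpha\beta}(p')$. This
holds by the first paragraph if $\beta$ is a successor, and because $Q_\beta$
is a direct limit otherwise. By induction $p'\leq i_{0\alpha}(q)$ for some
$q\in P$, and then $p\leq i_{0\beta}(q)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cofinal}]
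Write $\pi_{QR}$ for the maps of the directed system and $\pi_Q\colon Q\to N$
for the limit maps. Fix $Q$ and $\bar P\in Q$ with $\pi_Q(\bar P)=P$. Any
$p\in P$ has the form $\pi_R(p')$ with $R$ above $Q$ in the system. By
\ref{continuity}, $p'\leq\pi_{QR}(q)$ for some $q\in\bar P$, and so
$p\leq\pi_Q(q)$. Thus the countable set $\pi_Q``\bar P$ is cofinal in $P$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{measurables}]
(a) Otherwise $(\kappa,\leq)$ is measurably directed in $N$, and \ref{cofinal}
gives $\cof(\kappa)=\om$.

(b) Otherwise there is an infinite $N$-cardinal $\theta<\kappa$ such that $N$
has no measurables in $(\theta,\kappa]$. Working in $N$, let $P$ be the set of
nonempty subsets of $\kappa$ of size at most $\theta$, ordered by inclusion,
and choose a surjection $s_a\colon\theta\to a$ for each $a\in P$. Measurables
are strong limits, so any measurable $\rho\leq|P|\leq 2^\kappa$ is at most
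$\kappa$, and hence at most $\theta$. The union of $\rho$ members of $P$ is
then in $P$. So $P$ is measurably directed in $N$.

By \ref{cofinal}, $V$ has a cofinal subset $\{a_n:n<\om\}$ of $P$. Since $P$
contains all singletons, $\bigcup_n a_n=\kappa$. Hence
$(n,\xi)\mapsto s_{a_n}(\xi)$ maps $\om\times\theta$ onto $\kappa$, although
$\kappa$ is a cardinal greater than $\theta$.
\end{proof}

Here is the theorem we quote. The analysis of $\HOD$ in $\lr$ is due to Steel
and Woodin; see \cite{steel95}, \cite[\S8]{outline} and \cite{hodcore}. We need
the form which assumes only determinacy, from \cite[\S7]{hodcore}, relativized
to a real. This is also the form to which \cite[\S4]{jksw} appeals; compare
\cite[\S3, item (2.2)]{bs}.

\begin{fact}[Steel, Woodin]\label{hod}
Assume $\AD+V=\lr$. Let $\varphi$ be a sentence, and suppose that
$W=\J_\gamma(\RR)$ is the least level of $\lr$ satisfying
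\[ \ZF^-+\text{``$\pow(\pow(\RR))$ exists''}+\varphi. \]
Then for a Turing cone of reals $x$ there are a countable $x$-premouse
$Q\models\ZFC$ and an iteration strategy $\Sigma$ for $Q$ with the following
property. The countable nondropping $\Sigma$-iterates of $Q$ by stacks of
normal trees form a directed system under the main branch embeddings, and its
direct limit has universe $(V_\Theta\cap\HOD_x)^W$.
\end{fact}

The premouse $Q$ is the mouse with $\om$ Woodin cardinals used in those
references, cut at its least Woodin cardinal.

\begin{rem}\label{islimit}
The direct limit in \ref{hod} is an iteration limit. Indeed, a nondropping
branch takes direct limits at limit stages, and its successor stages are
ultrapower maps $e\colon R\to\Ult(R,E)$, where $R\models\ZFC$ and $E$ is a
short extender over $R$. Let $\rho$ be the critical point. Each element of the
ultrapower has the form $e(f)(s)$ for a function $f\in R$ on some $[\rho]^n$,
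and so belongs to $e(\ran(f))$. The normal measure derived from $E$ is
definable over $R$ from parameters, by the closeness lemma for normal trees
\cite[6.1.5]{fsit}. It therefore belongs to $R$, and $\rho$ is measurable
there. So $e$ is a step.
\end{rem}

\section{Main proofs}\label{sec:proofs}

The three lemmas of this section are proved in $\ZFC$, under the hypothesis
\begin{equation}\tag{$*$}\label{star}
\begin{gathered}
\kappa\text{ is measurable or a limit of measurables, and}\\
\mu=\cof(\kappa)\text{ is $\om$ or measurable.}
\end{gathered}
\end{equation}
Let $H$ be the structure $(H((2^\kappa)^+),\in)$. The first lemma is the usual
end extension argument, arranged to leave a gap at every stage.

\begin{lem}\label{extend}
Let $X\prec H$, and let $\rho\in X$ be measurable with $|X|<\rho\leq\kappa$.
Then there is $Y$ with $X\sub Y\prec H$ such that $|Y|=|Y\cap\rho|=\rho$, the
set $Y\cap\rho$ is nonstationary in $\rho$, and $Y\cap\gamma=X\cap\gamma$ for
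all $\gamma\in X\cap\rho$.
\end{lem}

\begin{proof}
Fix a normal measure $U\in X$ on $\rho$. We build a continuous increasing chain
$\langle X_\alpha:\alpha<\rho\rangle$ of elementary substructures of $H$ of
size less than $\rho$, with $X_0=X$. Given $X_\alpha$, let
$\sigma_\alpha=\sup(X_\alpha\cap\rho)$, choose
$\xi_\alpha\in\bigcap(U\cap X_\alpha)$ with $\xi_\alpha>\sigma_\alpha$, and put
\[ X_{\alpha+1}=\{f(\xi_\alpha): f\in X_\alpha\text{ is a function on }\rho\}. \]
Then $X_\alpha\cup\{\xi_\alpha\}\sub X_{\alpha+1}$. Also $X_{\alpha+1}\prec H$
by the Tarski--Vaught test: given a formula $\psi$ and functions
$f_1,\dots,f_n\in X_\alpha$ on $\rho$, some $g\in X_\alpha$ selects a witness
to $H\models\exists y\,\psi(y,f_1(\xi),\dots,f_n(\xi))$ for each $\xi<\rho$
that has one.

Suppose that $f\in X_\alpha$ and $f(\xi_\alpha)<\xi_\alpha$. The set on which
$f$ is regressive belongs to $X_\alpha$ and contains $\xi_\alpha$, so it is in
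$U$. By normality $f^{-1}\{\zeta\}\in U$ for a unique $\zeta<\rho$. Both
$\zeta$ and $f^{-1}\{\zeta\}$ belong to $X_\alpha$, so
$f(\xi_\alpha)=\zeta\in X_\alpha$. This shows that
$X_{\alpha+1}\cap\xi_\alpha=X_\alpha\cap\rho$.

Let $Y=\bigcup_{\alpha<\rho}X_\alpha$. The $\xi_\alpha$ increase strictly, so
$|Y|=|Y\cap\rho|=\rho$ and
\[ Y\cap\xi_\alpha=X_\alpha\cap\rho\quad\text{for all }\alpha<\rho. \]
The case $\alpha=0$ gives the last assertion of the lemma. Finally,
$X_\alpha\cap\rho$ has no largest element and $\sigma_\alpha<\xi_\alpha$, so
$\sigma_\alpha\notin Y$. Thus $Y$ misses the club
$\{\sigma_\alpha:\alpha<\rho\}$.
\end{proof}

\begin{lem}\label{hull}
Let $M\prec H$ be countable, with $\kappa\in M$, and let $\eta\in M\cap\kappa$.
Then there is $X$ with $M\sub X\prec H$ such that:
\begin{enumerate}
\item[(i)] $|X\cap\kappa|=\kappa$;
\item[(ii)] $|X\cap\eta|\leq\mu$;
\item[(iii)] $X\cap\gamma$ is countable for all $\gamma\in M\cap\mu$;
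\item[(iv)] if $\mu>\om$, then $X\cap\mu$ is nonstationary in $\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y=M$ if $\mu=\om$, and otherwise obtain $Y$ by applying \ref{extend} to
$M$ at $\mu$. Then $Y$ satisfies (ii)--(iv), and $|Y|=|Y\cap\mu|=\mu$. If
$\mu=\kappa$, take $X=Y$.

Suppose $\mu<\kappa$, so that $\kappa$ is a limit of measurables. Since $Y$
contains an increasing cofinal map from $\mu$ to $\kappa$, the set
$Y\cap\kappa$ is cofinal in $\kappa$. By elementarity, so is the set of its
measurable members. Choose among them a sequence
$\langle\rho_\alpha:\alpha<\mu\rangle$, cofinal in $\kappa$, with
\[ \rho_\alpha>\max\bigl(\eta,\ \mu,\ \sup\nolimits_{\beta<\alpha}\rho_\beta\bigr). \]
Let $Y_0=Y$, obtain $Y_{\alpha+1}$ by applying \ref{extend} to $Y_\alpha$ at
$\rho_\alpha$, and take unions at limits. The lemma applies because
$|Y_\alpha|\leq\max(\mu,\sup_{\beta<\alpha}\rho_\beta)<\rho_\alpha$. Then
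$X=Y_\mu$ satisfies (i). No stage adds an ordinal below $\max(\eta,\mu)$, so
$X$ inherits (ii)--(iv) from $Y$.
\end{proof}

\begin{lem}\label{partition}
Under \eqref{star}, the conclusions of Theorem \ref{simul} and Theorem
\ref{main}\textup{(d)} hold for $\kappa$.
\end{lem}

\begin{proof}
In both cases we specify $M$ and $\eta$, take $X$ from \ref{hull}, and let
$A=X\cap\kappa$. Then $|A|=\kappa$, and $F``[A]^{<\om}\sub X$ for every
function $F\in M$ on $[\kappa]^{<\om}$.

For \ref{simul}, let $Z_i$ be the set of functions from $\gamma_i$ to
$\lambda_i$, and define $G_i\colon[\kappa]^{<\om}\to Z_i$ by
$G_i(b)=\langle F^i_\alpha(b):\alpha<\gamma_i\rangle$. Since $\kappa$ and $\mu$
are strong limits, $|Z_1|<\kappa$ and $|Z_2|<\mu$. Take $M$ containing $\kappa$
and the $Z_i$ and $G_i$, and let $\eta=|Z_1|$. As $M$ contains a bijection
between $Z_i$ and $|Z_i|$, (ii) and (iii) give $|X\cap Z_1|\leq\mu$ and
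$|X\cap Z_2|\leq\om$. These bound the number of values of $G_i$, and hence of
each $F^i_\alpha$, on $[A]^{<\om}$.

For \ref{main}(d), take $M$ containing $\kappa$, $\lambda$ and $F$. Let
$\eta=\lambda$ if $\lambda<\kappa$, and $\eta=\om_1$ if $\lambda=\kappa$. It
suffices to find a club in $\lambda$ of size $\lambda$ that misses $X$. Note
that $X\cap\tau$ is nonstationary in $\tau$ for every uncountable regular
$\tau\in M$ with $\tau\leq\max(\eta,\mu)$. This follows from (iii), (iv) or
(ii), according as $\tau<\mu$, $\tau=\mu$ or $\tau>\mu$. It applies to $\om_1$,
and to $\cof(\lambda)$ if that is uncountable.

We first find a club $C\sub\lambda$, of any size, that misses $X$. If
$\cof(\lambda)>\om$, take a strictly increasing continuous cofinal map
$c\colon\cof(\lambda)\to\lambda$ in $X$. Since $c(\alpha)\in X$ implies
$\alpha\in X$, the image under $c$ of a club missing $X$ will do. If
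$\cof(\lambda)=\om$, fix $\beta\in\om_1\setminus X$. For $\gamma<\lambda$, the
ordinals $\gamma$ and $\gamma+\beta$ cannot both lie in $X$, as $\beta$ is
definable from them. So $\lambda\setminus X$ is unbounded in $\lambda$, and we
let $C$ be a cofinal subset of it of order type $\om$.

Now we enlarge the points of $C$ to intervals, a device adapted from Case 4 of
the proof of \cite[4.1]{jksw}. Using ordinal arithmetic, put
\[ D=\bigcup_{\alpha\in C}[\om^\alpha,\ \om^\alpha\cdot2]\sub\lambda. \]
This is a club, because $C$ is a club and $\alpha\mapsto\om^\alpha$ is
continuous. It has size $\lambda$, because the lengths of the intervals are
unbounded in $\lambda$. If $\zeta$ lies in the interval with index $\alpha$,
then $\alpha$ is the largest ordinal with $\om^\alpha\leq\zeta$, so
$\zeta\in X$ would imply $\alpha\in X$. Hence $D\cap X=\emptyset$.
\end{proof}

We return to $\ZF+\AD+V=\lr$. The reflection in the last proof is the standard
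one, which is also indicated in \cite[\S4]{jksw}.

\begin{proof}[Proof of Theorems \ref{main} and \ref{simul}]
In \ref{main}, part (a) follows from (b), part (b) is the case
$\gamma_1=\gamma_2=1$ of \ref{simul}, and part (c) follows from (d) with
$\lambda=\kappa$. So let $\varphi$ say that the conclusion of \ref{main}(d) or
of \ref{simul} fails at some uncountable cardinal $\kappa<\Theta$, and suppose
that $\varphi$ is true.

There are arbitrarily high levels of $\lr$ satisfying $\ZF^-$, and all
sufficiently high ones satisfy $\varphi$ and ``$\pow(\pow(\RR))$ exists''. So
the level $W$ of \ref{hod} is defined. Let $\kappa<\Theta^W$ witness $\varphi$
in $W$, and fix a surjection $\pi\colon\RR\to\kappa$ in $W$. By the Coding
Lemma \cite[7D]{moschovakis}, the preimage under $\pi$ of any subset of
$\kappa$ is projective in the prewellordering induced by $\pi$. Hence
$\pow(\kappa)\sub W$. It follows that $\kappa$ is an uncountable cardinal in
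$V$, and that the same conclusion fails at $\kappa$ in $V$.

Let $\mu=\cof(\kappa)$, and let $B\sub\kappa$ code a cofinal map
$\mu\to\kappa$ together with the colouring, or the sequences of colourings, for
which the conclusion fails. Every set in $W$ is ordinal definable there from a
real. So we can choose $x$ in the cone of \ref{hod} with
\[ B\in N=(V_\Theta\cap\HOD_x)^W. \]
Then $\cof^N(\kappa)=\mu$, and $N$ is an iteration limit by \ref{islimit}.
Apply \ref{measurables}(b) to $\kappa$ and, if $\mu>\om$, apply
\ref{measurables}(a) to $\mu$. This shows that \eqref{star} holds in $N$.

By \ref{partition}, $N$ contains a set $A$ as required for the given
colourings, together with a club $D$ in the case of \ref{main}(d). These sets
also work in $V$. They have order types $\kappa$ and $\lambda$ respectively;
being a club is absolute; the images of $[A]^{<\om}$ under the colourings are
computed correctly in $N$; and their injections into $\mu$ or $\om$ remain
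injections. This contradicts the choice of $B$.
\end{proof}

\end{document}
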